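\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\sn}{\mathsf n}
\newcommand{\sA}{\mathsf A}
\newcommand{\sJ}{\mathsf J}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{\textbf{Optimal Prethermal Lifetimes for Quasi-Periodic Drivings of Finite Regularity}}
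\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how long a quantum lattice system is guaranteed not to heat under a fast quasi-periodic driving of class $C^p$. For every $p>0$, and without any arithmetic condition on the frequency vector $\omega$, the worst-case heating rate is $\sup_{k\ne0}|k|^{-p}|\omega\cdot k|e^{-|\omega\cdot k|}$, up to constant rescalings of time and of $\omega$. For Diophantine frequencies of size $\lambda$ and exponent $\tau<p$, the energy density changes by $O(\lambda^{-1}+|t|\lambda^{-p/\tau})$. This removes the losses in the bounds of Gallone and Langella. We also show that the shorter time scale for local observables cannot be improved by any choice of effective Hamiltonian. Finally, we construct a single system that saturates the heating bound, which answers a question of those authors. The main tool is a convergent normal form with no small divisors.
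\end{abstract}

\tableofcontents

\section{Introduction}

A driven many-body system usually absorbs energy until no trace of its initial state is left. If the driving is fast, the absorption can be delayed for a long time, during which the system behaves as if its Hamiltonian were static. This is called \emph{prethermalization}. For periodic drivings the delay is exponential in the frequency \cite{ADHH,KMS}. For analytic quasi-periodic drivings with Diophantine frequencies it is a stretched exponential \cite{EHD,GL24}. For rough quasi-periodic drivings, a power law was anticipated in \cite{EHD} and observed in \cite{He}.

The power law was proved by Gallone and Langella \cite{GL}. They consider, on a $d$-dimensional lattice, local Hamiltonians
\[
H(t)=H_0+V(\omega t),\qquad \omega=\lambda\nu\in\R^n,
\]
where $\nu$ is Diophantine with exponent $\tau>n-1$ and $V$ is $C^p$ for an integer $p\ge n+1$. For $0<b<p/(p+\tau)$ and small $\epsilon>0$, they show that the energy density is conserved up to $O(\lambda^{-b})$ for
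\begin{equation}\label{old}
|t|\lesssim\lambda^{\frac p\tau(1-b)-b-\epsilon}.
\end{equation}
Local observables follow a static dynamics up to the $(d+1)$-th root of this time. For $n=2$ they also give a sequence of systems, one for each of a sequence of values of $\lambda$, which heat by the time $\lambda^{p/\tau+\epsilon}$. They ask whether one fixed system can replace this sequence.

In this work we find the optimal form of these results. We replace \eqref{old} by
\[
|t|\lesssim\lambda^{\frac p\tau-b}
\]
for all real $p>0$ and a larger range of $b$. This is a special case of a bound valid for \emph{every} $\omega\in\R^n$, and we match the rate in that bound by an example for every $\omega$. We then prove that the $(d+1)$-th root is unavoidable, in every dimension. Finally, for badly approximable $\nu$, $p\notin\N$ and $d\ge2$, we construct one system that heats at a time of order $\lambda^{p/\tau}$ for \emph{every} large $\lambda$.

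\medskip\noindent
\textbf{Ideas of the proof.} The usual normal forms try to remove all time dependence, and so they must be stopped after finitely many steps. We ask for less. From a term supported on a set $S$ we remove only the frequencies larger than $M|S|$, where $M$ is a large constant. The generator then gains a factor $(M|S|)^{-1}$, which pays for the factor $|S|$ lost in a commutator. The scheme converges, loses no derivatives, and uses nothing about $\omega$. Arithmetic enters only afterwards: a $C^p$ function that varies slowly along the flow has only high Fourier modes, and is therefore small.

The lower bounds use three constructions. Resonantly driven spin ladders give the heating rate. For local observables, two decoupled subsystems each copy one bit onto $t^d$ sites, and the driving couples the copies. For the single system, the resonance frequency is stored in conserved qubits, so that it is tuned by the state and not by the Hamiltonian.

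\medskip\noindent
\textbf{Related literature.} Our norms and commutator expansions come from \cite{ADHH,GL}. Solving a homological equation with a smooth time filter is an idea from quasi-adiabatic continuation \cite{HW}, used for prethermalization in \cite{YL}. Sim \cite{Sim} treats non-periodic drivings whose weight near zero frequency is suppressed with a power $\beta$, corresponding here to $p/\tau$. He obtains the lifetime $\lambda^{\beta-1}$ and leaves the Fibonacci step driving open. Sharper bounds for isolated systems are in \cite{G26}. For classical near-linear Hamiltonians, optimal stability times are due to Bounemoura \cite{Bou}.

Whether the polynomial growth of the error for local observables can be reduced was raised in \cite[Section 2.4]{ADHH}. Quadratic growth was observed in a related one-dimensional problem in \cite{Gong}. Our examples use the perfect transfer chains of \cite{CDEL} and Feynman's clock \cite{Fey}. Amplification by spin chains, and its use for sensing, appear in \cite{Kay,YTM}.

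\paragraph{Notation.}
We write $|k|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For $f$ on $\T^n=(\R/2\pi\Z)^n$, $\langle f\rangle$ is its average and $\spec f=\{k\in\Z^n:\hat f(k)\neq0\}$. We put $D=\omega\cdot\partial_\varphi$. On a qubit, $\sigma^+=|1\rangle\langle0|=(\sigma^-)^*$, $\sn=\sigma^+\sigma^-$, $\sigma^{(1)}=\sigma^++\sigma^-$ and $\sigma^{(3)}=2\sn-1$.

\subsection{Setting and main results}

Let $\Lambda=\Z^d\cap[-L,L]^d$, with a finite-dimensional Hilbert space $\mathfrak h$ at each site. An interaction is a sum $A(\varphi)=\sum_SA_S(\varphi)$ over connected sets $S\subset\Lambda$, where $A_S(\varphi)$ acts on $S$ and $\varphi\in\T^n$. For a norm $X$ on operator-valued functions on $\T^n$, set
\[
\|A\|_{\kappa,X}=\max_{x\in\Lambda}\sum_{S\ni x}\|A_S\|_Xe^{\kappa|S|}.
\]
We write $\|A\|_\kappa$ if $A$ is constant. Note that $\|A(\varphi)\|\le|\Lambda|\,\|A\|_{0,C^0}$. For $p\in\N$, $C^p$ has its usual meaning, as in \cite{GL}. For $p\notin\N$ it is the H\"older space.

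Fix $\kappa,p,J>0$. We consider interactions with self-adjoint terms such that
\begin{equation}\label{class}
H=H_0+V(\varphi),\qquad \langle V_S\rangle=0\ \ \forall S,\qquad \|H_0\|_\kappa+\|V\|_{\kappa,C^p}\le J.
\end{equation}
Let $U_{H,\varphi}(t)$ be the propagator of $H(\varphi+\omega t)$ from time $0$, let $U_H=U_{H,0}$, and put
\[
\cE_H(t)=|\Lambda|^{-1}\|U_H^*(t)H_0U_H(t)-H_0\|.
\]
A constant is \emph{intensive} if it depends only on $d,n,\kappa,p,J$. In particular it does not depend on $\Lambda$ or $\omega$.

The frequencies enter through the following quantities, where $k\in\Z^n\setminus\{0\}$ and $\sup\emptyset=0$:
\begin{gather*}
\Gamma(\omega)=\sup_k\frac{|\omega\cdot k|\,e^{-|\omega\cdot k|}}{|k|^p},\qquad
\Delta(\omega)=\sup_k\frac{e^{-|\omega\cdot k|}}{|k|^p},\\
a(E)=\sup_{|\omega\cdot k|\le E}|k|^{-p},\qquad \rho=\rho(\omega)=\sum_{j\ge0}2^{-j}a(2^j).
\end{gather*}
If $\nu$ has rationally independent components, then $\rho(\lambda\nu)\to0$ as $\lambda\to\infty$.

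\begin{theorem}[Prethermalization]\label{main}
There are intensive constants $c,C>0$ such that the following holds for every $\omega\in\R^n$, every $H$ as in \eqref{class} and every $t\in\R$.
\begin{itemize}
\item[(i)] $\cE_H(t)\le C\big(\rho(\omega)+|t|\,\Gamma(c\omega)\big)$.
\item[(ii)] There is a time independent $H_\eff$, with $\|H_\eff-H_0\|_{\kappa/2}\le C\rho(\omega)$, such that for every $O$ supported in a set $S_O$,
\[
\|U_H^*(t)OU_H(t)-e^{\ii H_\eff t}Oe^{-\ii H_\eff t}\|\le C_O\|O\|\big(\rho(\omega)+(1+|t|)^{d+1}\Delta(c\omega)\big).
\]
The constant $C_O$ is intensive apart from its dependence on $|S_O|$.
\end{itemize}
\end{theorem}

Write $\nu\in DC^n(\gamma,\tau)$ if $|\nu\cdot k|\ge\gamma|k|^{-\tau}$ for all $k\neq0$. We call $\nu$ \emph{badly approximable} if $n\ge2$ and this holds with $\tau=n-1$. An example is $\nu=(1,\frac{1+\sqrt5}2)$.

\begin{corollary}[Diophantine frequencies]\label{dio}
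Let $\omega=\lambda\nu$, with $\nu\in DC^n(\gamma,\tau)$ and $\lambda\ge2$. With constants that also depend on $\gamma,\tau$,
\[
\Gamma(c\omega)+\Delta(c\omega)\le C\lambda^{-p/\tau},\qquad
\rho(\omega)\le C\begin{cases}\lambda^{-1}&p>\tau,\\ \lambda^{-1}\ln\lambda&p=\tau,\\ \lambda^{-p/\tau}&p<\tau.\end{cases}
\]
Let $0\le b\le\min\{1,p/\tau\}$, with $b<1$ if $p=\tau$. Then the error in (i) is $O(\lambda^{-b})$ for $|t|\le\lambda^{p/\tau-b}$, and the error in (ii) is $O(\lambda^{-b})$ for $|t|\le\lambda^{(p/\tau-b)/(d+1)}$.
\end{corollary}

\begin{theorem}[Optimality of the heating rate]\label{rate}
Let $\mathfrak h=\C^2$, $J=1$ and $\delta_0=e^{-\kappa}/32$. For every $\omega$ and every $k$ with $\omega\cdot k\ne0$, there is a system \eqref{class} such that, for all large $\Lambda$,
\[
\cE_H(t)\ge\delta_0\,t/t_k\quad\text{for }0\le t\le t_k,\qquad\text{where}\quad t_k\le C|k|^p\frac{e^{C|\omega\cdot k|}}{|\omega\cdot k|}.
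\]
Consequently, let $T_*(\omega)$ be the infimum of the times $t>0$ at which $\cE_H(t)\ge\delta_0$ for some $\Lambda$ and some $H$ as in \eqref{class}. Then
\begin{equation}\label{two}
\frac{c_1}{\Gamma(c_2\omega)}\le T_*(\omega)\le\frac{C_1}{\Gamma(C_2\omega)}.
\end{equation}
The upper bound holds for all $\omega$, and the lower bound holds whenever $\rho(\omega)\le c_3$. All constants are positive and intensive.
\end{theorem}

\begin{theorem}[Optimality for local observables]\label{local}
Let $\mathfrak h=(\C^2)^{\otimes(2d+3)}$. There are $J,c,C>0$, depending only on $d,n,\kappa,p$, with the following property. Suppose that $1\le\omega\cdot k\le2$ and $|k|\ge C$. Then there is a nearest-neighbour system \eqref{class} such that, for all large $\Lambda$ and \emph{every} self-adjoint operator $H'$,
\[
\|U_H^*(t)OU_H(t)-e^{\ii H't}Oe^{-\ii H't}\|\ge c
\]
for some single-site $O$ with $\|O\|=1$ and some $0\le t\le C|k|^{p/(d+1)}$.
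\end{theorem}

\begin{theorem}[A single system]\label{single}
Let $\nu$ be badly approximable, $p\notin\N$, $\mathfrak h=\C^2\otimes\C^2$ and $d\ge2$. There is one interaction $H=H_0+V$ on $\Z^d$, satisfying \eqref{class} for some $J$, with the following property. For every large $\lambda$ there is $T_\lambda\asymp\lambda^{p/(n-1)}$ such that, for $\omega=\lambda\nu$ and all sufficiently large $\Lambda$,
\[
\cE_H(T_\lambda)\ge\tfrac12,\qquad\text{and}\qquad\cE_H(mT_\lambda)\ge\tfrac14\ \text{ for infinitely many }m\in\N.
\]
For $d=1$ the same holds along a sequence $\lambda_j\to\infty$.
\end{theorem}

\begin{remark}[Comments to Theorems \ref{main} and \ref{rate}]\leavevmode
\begin{enumerate}
\item Corollary \ref{dio} improves both items of \cite[Theorem 1.5]{GL} for all parameters allowed there, and it includes the endpoint $b=0$. By Theorem \ref{rate} the growth in $t$ is really linear, so the loss $\lambda^{-b}$ in the time scale is necessary.
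\item Let $\nu$ have rationally independent components. Then $T_*(\lambda\nu)\gtrsim\lambda^{p/\tau}$ for all large $\lambda$ \emph{if and only if} $\nu\in DC^n(\gamma,\tau)$ for some $\gamma>0$. For necessity, take $\lambda=|\nu\cdot k|^{-1}$ in Theorem \ref{rate}.
\item For $n=1$ and $\omega\ge1$ one has $\Gamma(\omega)=\omega e^{-\omega}$. Thus \eqref{two} also contains the exponential lifetime of periodic drivings.
\item Rectangular pulses are not in $C^p$ for any $p>0$. Proposition \ref{BV} covers them, on average over the initial phase.
\end{enumerate}
\end{remark}

\begin{remark}[Comments to Theorems \ref{local} and \ref{single}]\leavevmode
\begin{enumerate}
\item For badly approximable $\nu$ and every large $\lambda$, Lemma \ref{best} gives $k$ with $\lambda\nu\cdot k\in[1,2]$ and $|k|\asymp\lambda^{1/\tau}$, where $\tau=n-1$. Both time scales, $\lambda^{p/\tau}$ and $\lambda^{p/(\tau(d+1))}$, are then sharp up to constants.
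\item Theorem \ref{single} answers the question in \cite[Remark 1.8]{GL}, whether $\lambda$ is kept fixed or sent to infinity. For integer $p$, apply it with a slightly larger exponent. This gives a single $C^p$ system that heats by the time $\lambda^{p/\tau+\epsilon}$.
\item We do not know whether every large $\lambda$ can be reached by a single system when $d=1$. All our lower bounds concern the operator norm, hence the worst initial state. They make no claim about thermalization of typical systems.
\end{enumerate}
\end{remark}

\section{Stability in the prethermal time scale}

In this section $C$ denotes intensive constants that may change from line to line.

\subsection{Smoothing and frequency cut-offs}

Fix an even real $\chi\in C_c^\infty(\R)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $K>0$, let $\Pi_K$ be the Fourier multiplier $\chi(2|k|/K)$. It is a convolution with a rescaled Schwartz kernel of integral one whose higher moments vanish. Taylor's formula therefore gives Jackson's estimate (compare \cite[Section 2.1]{GL}):
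\begin{equation}\label{jack}
\|\Pi_Kf\|_{C^p}\le C\|f\|_{C^p},\qquad\|f-\Pi_Kf\|_{C^0}\le CK^{-p}\|f\|_{C^p}.
\end{equation}
If $\spec f\subset\{|k|\ge K\}$, then $\Pi_Kf=0$ and \eqref{jack} bounds $f$ itself. In particular,
\begin{equation}\label{slab}
\spec f\subset\{k\ne0:|\omega\cdot k|\le E\}\quad\Longrightarrow\quad\|f\|_{C^0}\le Ca(E)\|f\|_{C^p}.
\end{equation}

We also smooth along the flow. Put $\phi(s)=\frac1{2\pi}\int\chi(\xi)e^{\ii\xi s}d\xi$ and $\psi(s)=\mathbf 1_{s>0}-\int_{-\infty}^s\phi$. Both functions are real and integrable, and $\psi$ is odd. For $E>0$ define
\[
P_Ef(\varphi)=\int_\R\phi(s)f(\varphi-\omega s/E)\,ds,\qquad I_Ef(\varphi)=\frac1E\int_\R\psi(s)f(\varphi-\omega s/E)\,ds.
\]
Their multipliers are $\chi(\xi/E)$ and $(1-\chi(\xi/E))/(\ii\xi)$, where $\xi=\omega\cdot k$. Both operators preserve self-adjointness. Since $\psi'=\delta-\phi$, for $X=C^0$ or $C^p$ we have
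\begin{equation}\label{hom}
DI_Ef=f-P_Ef,\qquad\|P_Ef\|_X\le C\|f\|_X,\qquad\|I_Ef\|_X\le CE^{-1}\|f\|_X.
\end{equation}
If $\spec f\subset\{|\omega\cdot k|\le E\}$, then $f=P_Ef$. Differentiating the kernel gives Bernstein's inequality
\begin{equation}\label{bern}
\|Df\|_{C^0}\le CE\|f\|_{C^0}.
\end{equation}

\begin{lemma}\label{prim}
For $E\ge1$ one has $a(E)\le2E\rho$ and $\|I_Ef\|_{C^0}\le C\rho\|f\|_{C^p}$.
\end{lemma}
\begin{proof}
Choose $j$ with $E\le2^j<2E$. Then $a(E)\le a(2^j)\le2^j\rho$.

For the second claim write $I_Ef=\sum_{E'}(I_{E'}-I_{2E'})f$, where $E'=E,2E,4E,\dots$. The term of index $E'$ has spectrum in $\{0<|\omega\cdot k|\le4E'\}$, and its $C^p$ norm is at most $C\|f\|_{C^p}/E'$. By \eqref{slab}, the sum is bounded by $C\|f\|_{C^p}\sum_{E'}a(4E')/E'\le C\rho\|f\|_{C^p}$.
\end{proof}

The next lemma is the source of the exact rate. It says that the derivative of a slowly varying function is no larger than what a single Fourier mode could produce.

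\begin{lemma}\label{deriv}
Let $\spec f\subset\{|\omega\cdot k|\le E\}$, and put
\[
g=\sup\big\{|\omega\cdot k|\,|k|^{-p}:\ k\ne0,\ |\omega\cdot k|\le(n+1)E\big\}.
\]
Then $\|Df\|_{C^0}\le Cg\|f\|_{C^p}$.
\end{lemma}
\begin{proof}
Normalize $\|f\|_{C^p}=1$. For $j\ge1$ let $f_j=(\Pi_{2^j}-\Pi_{2^{j-1}})f$. Then
\[
\|f_j\|_{C^0}\le C2^{-jp},\qquad\spec f_j\subset B_j:=\{k\in\Z^n:|k|\le2^j,\ |\omega\cdot k|\le E\},
\]
and $Df=\sum_jDf_j$ by \eqref{bern}. The real span of $B_j$ increases with $j$, so it takes at most $n+1$ values. It therefore suffices to bound the sum over an interval $\mathcal J$ of indices on which the span is a fixed subspace $F$.

Let $u$ be the orthogonal projection of $\omega$ onto $F$. If $u=0$, the sum vanishes. Otherwise put $\theta_j=\min\{E,2^j|u|\}$. On $B_j$ we have $|\omega\cdot k|\le\theta_j$, so \eqref{bern} gives $\|Df_j\|_{C^0}\le C\theta_j2^{-jp}$. We claim that
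\begin{equation}\label{theta}
\theta_j2^{-jp}\le Cg\qquad\forall j\in\mathcal J.
\end{equation}
Choose a basis $k_1,\dots,k_r\in B_j$ of $F$. Then $|\omega\cdot k_i|\le\min\{E,g2^{jp}\}$. The vector $x=\theta_ju/|u|^2\in F$ satisfies $|x|\le2^j$ and $\omega\cdot x=\theta_j$. Write $x=\sum c_ik_i$ and set $k=\sum\lfloor c_i\rfloor k_i\in\Z^n$. Then
\[
|k|\le(n+1)2^j,\qquad|\omega\cdot k-\theta_j|\le n\min\{E,g2^{jp}\}.
\]
Hence $|\omega\cdot k|\le(n+1)E$, and so $|\omega\cdot k|\le g|k|^p\le Cg2^{jp}$. This proves \eqref{theta}.

Split $\mathcal J$ into the interval where $\theta_j=E$ and the interval where $\theta_j=2^j|u|<E$. On these, $\theta_j2^{-jp}$ is a geometric progression with ratio $2^{-p}$ and $2^{1-p}$, respectively. Each sum is thus at most $Cg$, except for the second one when $p=1$.

In that case, if the second interval is nonempty, \eqref{theta} gives $|u|\le Cg$. The sum of the $f_j$ over this interval telescopes to a function $(\Pi_K-\Pi_{K'})f$. It has spectrum in $F$, so $D$ acts on it as $u\cdot\partial_\varphi$, and its $C^1$ norm is at most $C$. Its contribution is at most $C|u|\le Cg$.
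\end{proof}

\subsection{A convergent normal form}

We regard $\Ad_AB=[A,B]$ as the interaction with terms
\[
[A,B]_S=\sum_{S_1\cup S_2=S,\ S_1\cap S_2\ne\emptyset}[A_{S_1},B_{S_2}].
\]
Let $\|A\|'_{\kappa,X}$ be the norm obtained by replacing $e^{\kappa|S|}$ with $|S|e^{\kappa|S|}$. Then $\|A\|'_{\kappa-\delta,X}\le(e\delta)^{-1}\|A\|_{\kappa,X}$.

\begin{lemma}[Commutators]\label{comm}
There is $c_0=c_0(n,p)$ such that, for $X=C^0$ or $C^p$ and $0<\delta\le s$,
\begin{align}
\|[A,B]\|_{s,X}&\le\tfrac{c_0}2\big(\|A\|'_{s,X}\|B\|_{s,X}+\|A\|_{s,X}\|B\|'_{s,X}\big),\label{c1}\\
\|\Ad_A^rB\|_{s-\delta,X}&\le r!\,\big(c_0\|A\|_{s,X}/\delta\big)^r\|B\|_{s,X}.\label{c2}
\end{align}
\end{lemma}
\begin{proof}
We have $\|fg\|_X\le C\|f\|_X\|g\|_X$ and $|S|\le|S_1|+|S_2|$. A given site of $S$ lies in $S_1$ or in $S_2$. In the first case, the weighted sum over the sets $S_2$ that meet $S_1$ is at most $|S_1|\,\|B\|_{s,X}$. The second case is symmetric. This proves \eqref{c1}.

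It follows that $\|[A,B]\|_{s-\delta,X}\le\frac{c_0}{e\delta}\|A\|_{s,X}\|B\|_{s,X}$. Apply this $r$ times with loss $\delta/r$, and use $(r/e)^r\le r!$.
\end{proof}

\begin{proposition}[Normal form]\label{nf}
Let $\kappa_*=3\kappa/4$. There are intensive constants $M_0\ge1$ and $C$ with the following property. For every $M\ge M_0$, every $\omega$ and every $H$ as in \eqref{class}, there are self-adjoint interactions $Z$ and $G_j$, $j\ge0$, such that $Y=\lim_je^{\ii G_j}\cdots e^{\ii G_0}$ exists and:
\begin{enumerate}
\item $U_{Z,\varphi}(t)=Y(\varphi+\omega t)\,U_{H,\varphi}(t)\,Y(\varphi)^*$ for all $\varphi$ and $t$;
\item $\|Z\|_{\kappa_*,C^p}\le C$, and $\spec Z_S\subset\{|\omega\cdot k|\le2M|S|\}$ for every $S$;
\item $\|Z-H_0-N_0\|_{\kappa_*,C^p}\le C/M$, where $N_{0,S}=P_{M|S|}V_S$;
\item $\|G_j\|_{\kappa_*,C^0}\le C4^{-j}\min\{\rho,M^{-1}\}$, and $\|Z-H_0\|_{\kappa/2,C^0}\le CM\rho$.
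\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The iteration.} Start from $Z_0=H_0$ and $W_0=V$. Given $Z_j$ and $W_j$, define
\[
G_{j,S}=I_{M|S|}W_{j,S},\qquad N_{j,S}=P_{M|S|}W_{j,S}.
\]
By \eqref{hom}, $DG_j=W_j-N_j$. The unitary $e^{\ii G_j}$ conjugates the dynamics of $Z_j+W_j$, in the sense of Item 1, to that of
\[
e^{\ii G_j}(Z_j+W_j)e^{-\ii G_j}-\int_0^1e^{\ii sG_j}(DG_j)e^{-\ii sG_j}ds=Z_{j+1}+W_{j+1},
\]
where
\begin{equation}\label{step}
Z_{j+1}=Z_j+N_j,\qquad W_{j+1}=\sum_{r\ge1}\frac{\ii^r}{r!}\Ad_{G_j}^r\Big(Z_j+W_j-\frac{DG_j}{r+1}\Big).
\end{equation}

\emph{Convergence.} In this step all norms refer to $X=C^p$, and the constants $C$ do not depend on $j$ or $M$. Let
\[
\kappa_j=\kappa_*+2^{-j-3}\kappa,\qquad\delta_j=\kappa_j-\kappa_{j+1}=2^{-j-4}\kappa,\qquad\epsilon_j=\|W_j\|_{\kappa_j}.
\]
By \eqref{hom},
\[
\|G_j\|_{\kappa_j}\le\|G_j\|'_{\kappa_j}\le C\epsilon_j/M,\qquad\|N_j\|_{\kappa_j}+\|DG_j\|_{\kappa_j}\le C\epsilon_j.
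\]
Assume that $\epsilon_i\le4^{-i}J$ for all $i\le j$, as is true for $j=0$. Then
\[
\|Z_j\|'_{\kappa_j}\le\|H_0\|'_{\kappa_0}+\sum_{i<j}\|N_i\|'_{\kappa_{i+1}}\le C+C\sum_{i<j}\epsilon_i/\delta_i\le C.
\]
So \eqref{c1} gives $\|[G_j,Z_j]\|_{\kappa_j}\le C\epsilon_j/M$, with no loss of locality. This is the key point. Moreover, if $M_0$ is large,
\[
q_j:=c_0\|G_j\|_{\kappa_j}/\delta_j\le C2^j\epsilon_j/M\le C/M\le\tfrac12 .
\]
In \eqref{step} write $\Ad^r_{G_j}Z_j=\Ad_{G_j}^{r-1}[G_j,Z_j]$ and apply \eqref{c2}. We obtain
\[
\epsilon_{j+1}\le2\|[G_j,Z_j]\|_{\kappa_j}+2q_j\big(\|W_j\|_{\kappa_j}+\|DG_j\|_{\kappa_j}\big)\le\frac CM\epsilon_j\le\frac14\epsilon_j,
\]
again for large $M_0$. This closes the induction.

Hence $Z=H_0+\sum_jN_j$ converges and $W_j\to0$. Since $\Lambda$ is finite, the products defining $Y$ converge uniformly, and Item 1 follows by passing to the limit. Item 2 follows from the definition of $N_j$. Item 3 follows from $\sum_{j\ge1}\epsilon_j\le C/M$.

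\emph{Estimates in $C^0$.} Lemma \ref{prim} gives $\|G_j\|_{\kappa_*,C^0}\le C\rho\,\epsilon_j$. Together with the bound $C\epsilon_j/M$, this proves the first part of Item 4.

Since $\langle V_S\rangle=0$, \eqref{slab} and Lemma \ref{prim} give $\|N_{0,S}\|_{C^0}\le CM|S|\rho\|V_S\|_{C^p}$. Thus $\|N_0\|_{\kappa/2,C^0}\le CM\rho$. For the other terms, apply \eqref{c2} to \eqref{step} with $X=C^0$, $s=\kappa_*$ and $\delta=\kappa/4$. This yields
\[
\|N_{j+1}\|_{\kappa/2,C^0}\le C\|W_{j+1}\|_{\kappa/2,C^0}\le C\|G_j\|_{\kappa_*,C^0}\le C4^{-j}\rho .
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{Slow heating}

For the rest of this section fix $M=M_0$ and $c=\kappa_*/(2(n+1)M)$, and write $Y_t=Y(\omega t)$. By telescoping, every operator $A$ satisfies
\begin{equation}\label{tele}
\|Y_t^*AY_t-A\|=\|Y_tAY_t^*-A\|\le\sum_j\|[G_j(\omega t),A]\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
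By \eqref{tele}, \eqref{c1} and Item 4 of Proposition \ref{nf}, the operators $Y_tH_0Y_t^*$ and $Z(\omega t)$ are both within $C\rho|\Lambda|$ of $H_0$. Since $U_H(t)=Y_t^*U_Z(t)Y_0$, it follows that
\[
\cE_H(t)\le C\rho+|\Lambda|^{-1}\|U_Z^*(t)Z(\omega t)U_Z(t)-Z(0)\|\le C\rho+|t|\,\|DZ\|_{0,C^0}.
\]
In the last step we used $\partial_t(U_Z^*ZU_Z)=U_Z^*(DZ)U_Z$.

Apply Lemma \ref{deriv} to $Z_S$ with $E=2M|S|$. The corresponding $g$ is at most
\[
c^{-1}e^{c(n+1)E}\,\Gamma(c\omega)=c^{-1}e^{\kappa_*|S|}\,\Gamma(c\omega).
\]
Therefore $\|DZ\|_{0,C^0}\le C\Gamma(c\omega)\|Z\|_{\kappa_*,C^p}\le C\Gamma(c\omega)$.
\end{proof}

\subsection{Dynamics of local observables}

We use the Lieb--Robinson bound in the following form \cite[Appendix A]{HK}. If $\bar Z$ is a constant self-adjoint interaction with $\|\bar Z\|_{\kappa_*}\le C$, there are intensive $\mu,v>0$ such that, for every $A_S$ supported in $S$,
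\[
\|[A_S,e^{\ii s\bar Z}Oe^{-\ii s\bar Z}]\|\le2|S_O|\,\|A_S\|\,\|O\|\min\{1,e^{v|s|-\mu\operatorname{dist}(S,S_O)}\}.
\]
Group the terms of an interaction $A$ according to a site of $S$ nearest to $S_O$, and sum over that site. This gives
\begin{equation}\label{LR}
\|[A(\varphi),e^{\ii s\bar Z}Oe^{-\ii s\bar Z}]\|\le C_O\|O\|\,\|A\|_{0,C^0}(1+|s|)^d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\bar Z=\langle Z\rangle$ and $H_\eff=Y_0^*\bar ZY_0$. We first check locality. Expand the conjugation by each $e^{-\ii G_j(0)}$ using \eqref{c2}, with loss $2^{-j-3}\kappa$. The losses add up to $\kappa/4$. The $j$-th conjugation changes an interaction by at most $C2^{-j}\min\{\rho,M^{-1}\}$ times its norm. Hence any finite number of these conjugations changes $\bar Z$ by at most $C\rho$ in $\|\cdot\|_{\kappa/2}$. The bound passes to the limit, because the interactions on $\Lambda$ form a finite-dimensional space. With Item 4 we get $\|H_\eff-H_0\|_{\kappa/2}\le C\rho$.

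Next, $a(2M|S|)\le e^{\kappa_*|S|}\Delta(c\omega)$. So \eqref{slab} and Item 2 give $\|Z-\bar Z\|_{0,C^0}\le C\Delta(c\omega)$. Duhamel's formula and \eqref{LR} then give
\[
\|U_Z^*(t)OU_Z(t)-e^{\ii t\bar Z}Oe^{-\ii t\bar Z}\|\le C_O\|O\|(1+|t|)^{d+1}\Delta(c\omega).
\]
By \eqref{tele}, both $Y_tOY_t^*$ and $Y_0^*OY_0$ are within $C|S_O|\,\|O\|\rho$ of $O$. The claim now follows from the two identities
\[
U_H^*OU_H=Y_0^*U_Z^*(Y_tOY_t^*)U_ZY_0,\qquad Y_0^*e^{\ii t\bar Z}Oe^{-\ii t\bar Z}Y_0=e^{\ii tH_\eff}(Y_0^*OY_0)e^{-\ii tH_\eff}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{dio}]
The Diophantine condition gives $|k|^{-p}\le(|\omega\cdot k|/\gamma\lambda)^{p/\tau}$, which bounds $\Gamma$ and $\Delta$. It also gives $a(2^j)\le\min\{1,(2^j/\gamma\lambda)^{p/\tau}\}$. Summing this against $2^{-j}$ bounds $\rho$.
\end{proof}

\subsection{Rectangular pulses}

For bounded Borel functions define
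\[
\|f\|_{BV}=\sup_\varphi\|f(\varphi)\|+\sup_{y\ne0}|y|^{-1}\|f(\cdot+y)-f\|_{L^1}.
\]
This norm is finite for functions that are constant on the cells of a finite polyhedral partition of $\T^n$. Such functions include the Fibonacci step driving.

\begin{proposition}\label{BV}
Replace $C^p$ by $BV$ in \eqref{class}, and take $p=1$ in $\rho$ and $\Gamma$. Then
\[
\frac1{|\Lambda|}\int_{\T^n}\|U_{H,\varphi}^*(t)H_0U_{H,\varphi}(t)-H_0\|\,d\varphi\le C\big(\rho(\omega)+|t|\,\Gamma(c\omega)\big).
\]
For $\omega=\lambda(1,\frac{1+\sqrt5}2)$ and $\lambda\ge2$, the right side is at most $C(\ln\lambda+|t|)/\lambda$.
\end{proposition}
\begin{proof}
The $BV$ norm is complete, submultiplicative and translation invariant. So \eqref{hom}, Lemma \ref{comm} and Items 1--3 of Proposition \ref{nf} hold with $BV$ in place of $C^p$. The generators are now Lipschitz along every orbit, and the identity in \eqref{hom} holds at almost every time. This suffices for the conjugation.

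The definition of the norm gives
\[
\|f-\Pi_Kf\|_{L^1}\le CK^{-1}\|f\|_{BV},\qquad\|\nabla\Pi_Kf\|_{L^1}\le C\|f\|_{BV}.
\]
Inequality \eqref{bern} is a convolution estimate, so it holds in $L^1$. Hence \eqref{slab} and Lemmas \ref{prim} and \ref{deriv} hold with $p=1$ and with $L^1$ in place of $C^0$. So does Item 4: in each nested commutator of \eqref{step}, measure one factor $G_j$ in $L^1$ and all other factors in the supremum norm.

Finally, each error in the proof of Theorem \ref{main}(i) is bounded linearly by the norms of the local terms of $G_j$, $Z-H_0$ or $DZ$ at points of the orbit. Integrate these bounds over $\varphi$, using the translation invariance of Lebesgue measure.
\end{proof}

\section{The end of the prethermal regime}

\subsection{Almost resonances}

\begin{lemma}\label{best}
Let $\nu$ be badly approximable. There are $R>1$ and $k_j\in\Z^n$ with
\[
|k_{j+1}|\ge2|k_j|,\qquad|k_j|\asymp R^j,\qquad0<\nu\cdot k_j\asymp R^{-j(n-1)}.
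\]
Moreover, for every large $\lambda$ there is $k$ with $\lambda\nu\cdot k\in[1,2]$ and $|k|\asymp\lambda^{1/(n-1)}$.
\end{lemma}
\begin{proof}
By Dirichlet's theorem, for each $X\ge1$ there is $k\neq0$ with $|k|\le CX$ and $|\nu\cdot k|\le CX^{1-n}$. The Diophantine condition gives the reverse inequalities, with other constants. Take $X=R^j$ with $R$ large, and adjust signs.

For the last claim, take the first $j$ with $\lambda\nu\cdot k_j\le1$. Then $\lambda\nu\cdot k_j$ is bounded below, and a bounded multiple of $k_j$ has the required properties.
\end{proof}

\subsection{Resonant ladders}

\begin{proof}[Proof of Theorem \ref{rate}]
We may assume $E=\omega\cdot k>0$. Put $\mu=e^{-\kappa}/2$. We cover at least half of $\Lambda$ by disjoint segments $B$ of $m$ sites, labelled $0,\dots,m-1$. On each segment we define operators $H_B$ and $\sA_B$ as follows.

If $E\ge\mu$, take $m=\lceil E/\mu\rceil$ and
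\[
H_B=\frac Em\sum_j\sn_j,\qquad\sA_B=\prod_j\sigma_j^+,\qquad\varepsilon=c|k|^{-p}e^{-\kappa m}.
\]
If $E<\mu$, take $m=\lceil\mu/E\rceil\ge2$ and
\[
H_B=E\sum_jj\,\sn_j,\qquad\sA_B=\sum_{j=0}^{m-2}\sqrt{(j+1)(m-1-j)}\,\sigma^+_{j+1}\sigma_j^-,\qquad\varepsilon=\frac{c}{m|k|^p}.
\]
Set $H_0=\sum_BH_B$ and $V=\varepsilon\sum_B(e^{-\ii k\cdot\varphi}\sA_B+\hc)$. In both cases the on-site fields are at most $\mu$. Hence \eqref{class} holds with $J=1$ if the intensive constant $c$ is small.

Dropping the index $B$, put $\sJ_1=(\sA+\sA^*)/2$ and $\sJ_3=[\sA,\sA^*]/2$. These operators generate a representation of $\mathfrak{su}(2)$ in which $\sA$ is the raising operator. In the first case it is a spin $\frac12$ on the span of the empty and full states, and is trivial elsewhere. Then $E\|\sJ_3\|=E/2$. In the second case, by the Jordan--Wigner transformation, it is the fermionic second quantization of a spin $\frac{m-1}2$. Then $\sJ_3=\sum_j(j-\frac{m-1}2)\sn_j$ and $\|\sJ_3\|\ge(m^2-1)/8$. In both cases
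\[
[H_B,\sA]=E\sA,\qquad[H_B-E\sJ_3,\sJ_1]=0,\qquad E\|\sJ_3\|\ge\mu m/16.
\]
The first relation gives $U_H(t)=e^{-\ii tH_0}\prod_Be^{-2\ii\varepsilon t\sJ_{1,B}}$. By the second, $U_H^*H_BU_H-H_B$ equals $2E\sin(\varepsilon t)$ times a rotated copy of $\sJ_3$. These operators have symmetric spectra and act on disjoint segments, so their norms add. Hence
\[
\cE_H(t)\ge\frac\mu{16}|\sin\varepsilon t|=\delta_0|\sin\varepsilon t|.
\]
The first claim follows with $t_k=\pi/(2\varepsilon)$. Optimizing over $k$ gives the upper bound in \eqref{two}. The lower bound follows from Theorem \ref{main}(i).
\end{proof}

\subsection{Failure of the effective dynamics}

We first build a static Hamiltonian that copies one bit onto a cube and then undoes the copy. Let $N$ be large and even, and put
\[
\ell=(2d+1)N,\qquad T=\pi\ell,\qquad Q=\{0,\dots,N\}^d.
\]
Each site carries one \emph{data} qubit and $d$ \emph{clock} qubits. For $1\le i\le d$ and $y\in\{0,\dots,N\}^{i-1}$, consider the \emph{track of type $i$} formed by the sites
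\[
x_m=\big(y,\ m-(2i-1)N,\ 0,\dots,0\big),\qquad0\le m\le\ell.
\]
If $(2i-1)N\le m<2iN$, let $\mathsf G_m$ be the controlled-NOT gate on the data qubits, with control $x_m$ and target $x_{m+1}$. For other $m$ let $\mathsf G_m=1$. Define
\[
H_\amp=\frac1\ell\sum_{\text{tracks}}\ \sum_{m=0}^{\ell-1}\sqrt{(m+1)(\ell-m)}\,\big(\sigma^+_{x_{m+1}}\sigma^-_{x_m}+\hc\big)\mathsf G_m,
\]
where, on a track of type $i$, $\sigma^\pm$ act on the $i$-th clock qubits. This is a nearest-neighbour interaction with coefficients at most $1$.

For $z\in\{0,1\}$, let $|z\rangle$ be the state in which the data qubit at the origin is $z$, each track has one particle at $m=0$, and all other qubits are $0$.

\begin{lemma}\label{amp}
As $N\to\infty$, one has $e^{-\ii TH_\amp}|z\rangle=|z\rangle+o(1)$. There are also $\beta=\beta(d)>0$ and a subset of $[0,T]$ of measure $\beta T$ on which the following holds uniformly: in the state $e^{-\ii tH_\amp}|1\rangle$, all data qubits in $Q$ equal $1$ with probability $1-o(1)$.
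\end{lemma}
\begin{proof}
We work in the invariant sector with one particle per track, and write $\vec m$ for the list of positions. Let $H_{\rm cl}$ be the Hamiltonian of the clocks with all gates removed. Under $H_{\rm cl}$, each particle is a spin $\ell/2$ rotating with angular velocity $2/\ell$. Its position at time $t$ is therefore binomial, with parameters $\ell$ and $\sin^2(t/\ell)$. Since $\ell$ is even, $e^{-\ii TH_{\rm cl}}=1$.

Define an isometry by $\mathcal W|\vec m\rangle=|\vec m\rangle\otimes|\zeta(\vec m)\rangle$. Here $\zeta(\vec m)$ is obtained from the initial data by applying every gate that the particles have passed. The gates are applied in order of increasing type, and along each track in order of increasing $m$. Gates on different tracks of the same type act on disjoint qubits.

Call $\vec m$ \emph{tight} if its entries differ by less than $N$. Suppose that, in a tight configuration, a particle of type $i$ is about to cross a nontrivial gate in either direction. Its position is at most $2iN$, so no particle of higher type has passed a nontrivial gate. The hop therefore adds or removes a gate that can be placed last in the product defining $\zeta$. Consequently $\mathcal D=H_\amp\mathcal W-\mathcal WH_{\rm cl}$ vanishes on tight configurations. Also, $\|\mathcal D\|\le CN^{d-1}$.

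By Hoeffding's inequality, at each time all positions are within $N/3$ of $\ell\sin^2(t/\ell)$, except with probability $CN^{d-1}e^{-cN}$. Duhamel's formula now gives
\[
\sup_{0\le t\le T}\big\|e^{-\ii tH_\amp}|z\rangle-\mathcal We^{-\ii tH_{\rm cl}}|\vec0\rangle\big\|\le CTN^{d-1}\big(N^{d-1}e^{-cN}\big)^{1/2}=o(1).
\]
This proves the first claim. For the second, take the times with $\ell\sin^2(t/\ell)\ge(2d+\frac13)N$, which form a fixed fraction $\beta>0$ of $[0,T]$. At these times all gates have been passed, with probability $1-o(1)$. The gates copy $z$ along the first axis, then onto a square, and so on until $Q$ is filled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $E=\omega\cdot k$ and $\varepsilon=|k|^{-p}$. For large $|k|$ we can choose $N$ even with
\[
\theta:=\varepsilon T|Q|\in[\beta/8,\beta/4].
\]
Then $T\asymp|k|^{p/(d+1)}$.

Take two copies $H_\amp$ and $H'_\amp$ of the amplifier, with data projections $\sn_x$ and $\sn_x'$. Add one more qubit per site, whose Pauli matrices we denote by $s_x$. With all sums over $x\in Q$, set
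\[
H_0=H_\amp+H'_\amp+\varepsilon\sum_x\sn_x\sn'_x+\frac E2\sum_xs_x^{(3)},\qquad V=\varepsilon\sum_x\sn_x\sn_x'\big(e^{-\ii k\cdot\varphi}s_x^++\hc\big).
\]
The norms in \eqref{class} are bounded independently of $k$. In the rotating frame,
\[
U_H(t)=e^{-\ii t\frac E2\sum s^{(3)}_x}e^{-\ii t\tilde H},\qquad\tilde H=H_\amp+H_\amp'+\varepsilon\sum_x\sn_x\sn_x'(1+s_x^{(1)}).
\]
Every $s^{(1)}_x$ commutes with $\tilde H$.

Let $\alpha_t(O)=U_H^*(t)OU_H(t)$. Let $X$ and $X'$ flip the two data qubits at the origin, and put $B=|Q|^{-1}\sum_xs_x^{(1)}$. With $r=\lceil16/\beta\rceil$, define
\[
F(s)=\Big\|[\alpha_{T+s}(X),\alpha_s(X')]\Big(\frac{1+\alpha_s(B)}2\Big)^r\Big\|.
\]
For an autonomous dynamics such a quantity is independent of $s$. We show that here it is not. Put $\mathcal C=[\alpha_T(X),X']$. Since $\alpha_{\pi/E}(B)=-B$, and $X,X'$ commute with the rotation,
\[
F(0)=\big\|\mathcal C\,(\tfrac{1+B}2)^r\big\|,\qquad F(\pi/E)=\big\|\mathcal C\,(\tfrac{1-B}2)^r\big\|.
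\]

\emph{Upper bound on $F(\pi/E)$.} Fix the values of all $s_x^{(1)}$, and let $b$ be the value of $B$. In this sector the coupling between the two copies has norm at most $\varepsilon|Q|(1+b)$. Without the coupling, $\mathcal C$ would vanish. Duhamel's formula thus gives $\|\mathcal C\|\le4\theta(1+b)$ in the sector. Therefore
\[
F(\pi/E)\le8\theta\max_{0\le w\le1}w(1-w)^r\le8\theta/r\le\beta\theta/2.
\]

\emph{Lower bound on $F(0)$.} Work in the sector where all $s_x^{(1)}=1$, and let $u=e^{-\ii T\tilde H}$. If $zz'=0$, the data of one copy remain identically zero, so the coupling has no effect on $|z,z'\rangle$. By Lemma \ref{amp}, $u|z,z'\rangle=|z,z'\rangle+o(1)$ for these three states. Hence
\[
\langle1,1|\mathcal C|0,0\rangle=\langle1,1|u^*|1,1\rangle-1+o(1).
\]
Expand $u$ to first order in the coupling $2\varepsilon\sum\sn_x\sn'_x$. The remainder has norm at most $2\theta^2$. Let $\langle\cdot\rangle_t$ denote expectation in the uncoupled evolution of $|1,1\rangle$. Lemma \ref{amp} gives
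\[
F(0)\ge2\varepsilon\int_0^T\sum_x\langle\sn_x\sn_x'\rangle_t\,dt-2\theta^2-o(1)\ge2\beta\theta-2\theta^2-o(1)\ge\beta\theta
\]
for large $|k|$.

\emph{Conclusion.} Suppose that $\|\alpha_t(O)-e^{\ii tH'}Oe^{-\ii tH'}\|\le\delta$ for all single-site $O$ of norm one and all $0\le t\le T+\pi$. By convexity the same holds for $O=B$. Replacing $\alpha$ by the dynamics of $H'$ changes each of $F(0)$ and $F(\pi/E)$ by at most $(4+r)\delta$, and makes them equal. Thus $2(4+r)\delta\ge\beta\theta/2\ge\beta^2/16$, which bounds $\delta$ from below by a constant depending only on $d$.
\end{proof}

\subsection{A single system}

In this subsection constants may depend on $\nu$, and $o(1)$ refers to $\lambda\to\infty$. With $k_j$ from Lemma \ref{best}, define
\[
v(\varphi)=\sum_j|k_j|^{-p}\big(e^{-\ii k_j\cdot\varphi}\sigma^++\hc\big).
\]
This function is in $C^p$. Indeed, let $\alpha\in(0,1)$ be the fractional part of $p$. The increments of the derivatives of order $\lfloor p\rfloor$ are bounded by $C\sum_j|k_j|^{-\alpha}\min\{1,|k_j||y|\}\le C|y|^\alpha$.

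Choose $h_1>3$ so that, for every large $\lambda$, some $j$ satisfies $\lambda\nu\cdot k_j\in[2,h_1-1]$. For $h\in[1,h_1]$, apply Proposition \ref{nf} to the single spin $\frac h2\sigma^{(3)}+v$. We use Item 3 and the bound $\|\hat f(k)\|\le C|k|^{-p}\|f\|_{C^p}$, which follows from \eqref{jack}. They allow us to fix $M\ge h_1+1$, independent of $h$ and $\lambda$, such that
\begin{equation}\label{coef}
\big\|\hat Z(-k_j)-|k_j|^{-p}\sigma^+\big\|\le\tfrac14|k_j|^{-p}\qquad\text{whenever }\omega\cdot k_j\le M.
\end{equation}
Let $g(h,\lambda)$ be the gap between the two eigenvalues of $\langle Z\rangle$. By Item 4, $g=h+o(1)$, $Y=1+o(1)$, and the eigenvectors $e_+,e_-$ of $\langle Z\rangle$ can be chosen $o(1)$-close to $|1\rangle,|0\rangle$. These estimates are uniform in $h$ and $\varphi$. The iterates \eqref{step} are continuous in $(h,\lambda,\varphi)$ and converge uniformly, so $g$ is continuous.

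\begin{lemma}\label{flip}
Suppose that $g(h,\lambda)=\lambda\nu\cdot k_j$ for some $j$. Then there is $T\asymp\lambda^{p/(n-1)}$ such that the propagator $u_\varphi$ of $\frac h2\sigma^{(3)}+v(\varphi+\omega t)$ satisfies
\[
u_\varphi^*(T)\sigma^{(3)}u_\varphi(T)=-\sigma^{(3)}+o(1),
\]
uniformly in $\varphi$ and $h$.
\end{lemma}
\begin{proof}
Put $\varepsilon=|k_j|^{-p}$, so that $\varepsilon\asymp\lambda^{-p/(n-1)}$. Let $z_{ab}$ be the entries of $Z-\langle Z\rangle$ in the basis $e_\pm$. By Item 2 and \eqref{slab},
\[
\|z_{ab}\|_{C^p}\le C,\qquad\|z_{ab}\|_{C^0}\le Ca(2M)\le C\varepsilon.
\]
Let $f(\varphi)=e^{\ii k_j\cdot\varphi}z_{+-}(\varphi)$. By \eqref{coef}, $\varepsilon/2\le|\langle f\rangle|\le2\varepsilon$ for large $\lambda$. Set $T=\pi/(2|\langle f\rangle|)$.

In the interaction picture with respect to $\langle Z\rangle$, the Hamiltonian has diagonal entries $z_{++}(\varphi+\omega t)$ and $z_{--}(\varphi+\omega t)$. By the resonance assumption, its upper off-diagonal entry is $e^{-\ii k_j\cdot\varphi}f(\varphi+\omega t)$. Write this Hamiltonian as $\mathcal K+\mathcal R(t)$, where $\mathcal K$ is the constant Hermitian matrix with zero diagonal and upper entry $e^{-\ii k_j\cdot\varphi}\langle f\rangle$. We claim that
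\begin{equation}\label{avg}
\eta:=\sup_{0\le t\le T}\Big\|\int_0^t\mathcal R(s)\,ds\Big\|=o(1).
\end{equation}
Take $E=\varepsilon^{1/2}$ and decompose $f-\langle f\rangle=DI_Ef+(P_Ef-\langle f\rangle)$. The time integral of the first term is at most $2\|I_Ef\|_{C^0}\le C\varepsilon^{1/2}$.

Multiply the second term by $e^{-\ii k_j\cdot\varphi}$. The result is bounded in $C^p$. Indeed, $e^{-\ii k_j\cdot\varphi}P_Ef$ is an integral of translates of $z_{+-}$ against a kernel of modulus $|\phi|$, and $|\langle f\rangle|\le2|k_j|^{-p}$. By the Diophantine condition, its spectrum lies in the region
\[
|k|\ge(\gamma\lambda/2E)^{1/(n-1)}-|k_j|\ge cE^{-1/(n-1)}|k_j|.
\]
By \eqref{jack}, the second term is thus $O(E^{p/(n-1)}\varepsilon)$, and its integral over a time at most $T$ is $o(1)$. The diagonal entries have mean zero and are treated in the same way, without the exponential factor. This proves \eqref{avg}.

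Let $w(t)$ be the propagator of $\mathcal K+\mathcal R(t)$. Integrating by parts in $e^{\ii\mathcal KT}w(T)-1=-\ii\int_0^Te^{\ii\mathcal Kt}\mathcal R(t)w(t)\,dt$ gives
\[
\|w(T)-e^{-\ii\mathcal KT}\|\le\eta(1+C\varepsilon T)=o(1).
\]
The matrix $e^{-\ii\mathcal KT}$ exchanges $e_+$ and $e_-$, up to phases. Since $Y=1+o(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Each site carries a spin and a \emph{memory} qubit. We let $V=\sum_xv_x$ act on the spins.

\emph{The case $d=1$.} Take $H_0=\sum_x\sigma_x^{(3)}$, which corresponds to $h=2$. For large $j$, the function $g(2,\lambda)-\lambda\nu\cdot k_j$ changes sign as $\lambda\nu\cdot k_j$ runs through $[1,3]$. At a zero $\lambda_j$, Lemma \ref{flip} gives
\begin{equation}\label{allphases}
\|U_{H,\varphi}^*(T)H_0U_{H,\varphi}(T)-H_0\|\ge|\Lambda|/2\qquad\forall\varphi\in\T^n.
\end{equation}

\emph{The case $d\ge2$.} For $b\ge1$, let $r_b$ be the power of $2$ in $[4b^{2/3},8b^{2/3})$. Then $r_b$ divides $r_{b+1}$, and $\sum_br_b^{-d}\le\frac1{16}\sum_bb^{-4/3}<1$. We can therefore choose pairwise disjoint cosets $\mathcal M_b$ of $r_b\Z^d$, one after another. Indeed, at step $b$ the sites already used form a union of cosets of $r_b\Z^d$ of density less than one.

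Tile $\Z^d$ by cubes of side $r_b$. Let $y_b(x)$ be the point of $\mathcal M_b$ in the cube that contains $x$. Let $S_b(x)$ be a shortest path from $x$ to $y_b(x)$. Define
\[
H_0=\frac{h_1}2\sum_x\sum_{b\ge1}2^{-b}\,\sn_{y_b(x)}\sigma_x^{(3)},
\]
where $\sn$ acts on the memory. The term $(x,b)$ is assigned to the set $S_b(x)$, and in finite volume we keep the terms with $S_b(x)\subset\Lambda$. Each path has at most $dr_b$ sites, and each site lies on at most $r_b^d$ paths of index $b$. Since $r_b=o(b)$,
\[
\|H_0\|_\kappa\le\frac{h_1}2\sum_b2^{-b}r_b^de^{\kappa dr_b}<\infty.
\]
The interaction $H_0+V$ does not depend on $\lambda$.

Given a large $\lambda$, choose $j$ with $\lambda\nu\cdot k_j\in[2,h_1-1]$. By the intermediate value theorem there is $h\in[1,h_1]$ with $g(h,\lambda)=\lambda\nu\cdot k_j$. Let $T$ be given by Lemma \ref{flip}. Write $h=h_1\sum_b2^{-b}\xi_b$ with $\xi_b\in\{0,1\}$. The memory qubits are conserved, so we may restrict to a sector in which those on $\mathcal M_b$ equal $\xi_b$ for every $b$.

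In this sector the spins are independent, with Hamiltonians $\frac{h_x}2\sigma^{(3)}+v$. Fix $b_0$ with $2^{-b_0}h_1T\le10^{-2}$. Every site at distance at least $r_{b_0}$ from the boundary has $|h_x-h|\le2^{-b_0}h_1$. Its propagator at time $T$ is then within $10^{-2}$ of the one in Lemma \ref{flip}. For large $\Lambda$, such sites make up at least nine tenths of the volume.

In the chosen sector, the operator in \eqref{allphases} is a sum of traceless Hermitian matrices on distinct spins, so its norm is the sum of their norms. For large $\lambda$, each of the sites just described contributes at least $3/4$. This proves \eqref{allphases}.

\emph{Conclusion.} In both cases put $T_\lambda=T$. Taking $\varphi=0$ in \eqref{allphases} gives $\cE_H(T)\ge\frac12$. Next, $U_H((m+1)T)=U_{H,mT\omega}(T)\,U_H(mT)$. Taking $\varphi=mT\omega$ in \eqref{allphases} therefore gives
\[
\cE_H(mT)+\cE_H((m+1)T)\ge\tfrac12\qquad\forall m\in\N.
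\]
Hence $\cE_H(mT)\ge\frac14$ for infinitely many $m$.
\end{proof}

\end{document}
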